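\documentclass[11pt, reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand\cc{\mathbb{C}}
\newcommand\qq{\mathbb{Q}}
\newcommand\zz{\mathbb{Z}}
\newcommand\oo{\mathcal{O}}
\newcommand\po{{\mathbb{P}^1}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title{Genus zero BPS invariants of isolated rational curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A smooth rational curve with normal bundle $\oo(k)\oplus\oo(-2-k)$ in a
Calabi-Yau three-fold is never contractible when $k\ge2$. We show that
it can nevertheless be isolated in every degree, and we compute the
genus zero BPS invariants of a general such curve, for all $k$ and all
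odd degrees. They are the equivariant invariants of local
$\mathbb{P}^1$ for the torus weights $(1,2)$, which we evaluate by a
hook length formula. Every isolated curve has at least these
invariants. Over all degrees, the smallest possible invariants vanish
eventually for $k\le1$, are positive and bounded for $k=2$, and grow
exponentially for $k\ge3$.
\end{abstract}

\maketitle

\section{Introduction}
Let $C$ be a smooth rational curve in a Calabi-Yau three-fold $X$. Its
normal bundle is $\oo(k)\oplus\oo(-2-k)$ for some $k\ge-1$, and we say
that $C$ has \emph{type $k$}. We call $C$ \emph{isolated in degree $d$}
if no genus zero stable map of degree $d$ onto $C$ can be deformed off
$C$. The degree $d$ covers of $C$ then make a well defined contribution
$N_d(C)$ to the Gromov-Witten invariants of $X$. Following Gopakumar and
Vafa \cite{gv}, one defines the \emph{BPS invariants} $n_d(C)$ by
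\begin{equation}\label{gv}
N_d=\sum_{j|d}\frac{n_{d/j}}{j^3}.
\end{equation}
The multiple cover problem asks for these numbers. For $k=-1$, the
answer is the Aspinwall-Morrison formula $N_d(C)=1/d^3$
\cite{am,voisin}.

Bryan, Katz and Leung \cite{bkl} solved the problem for contractible
curves, by deforming a neighborhood of $C$ so that $C$ breaks into
curves of type $-1$. Katz \cite{katz} identified their answer with a
virtual count of stable sheaves. By a theorem of Laufer \cite{laufer},
contractible curves have type $k\le1$. Clemens \cite{clemens} gave an
example of type $2$ in which no multiple of the curve moves. We know of
no earlier multiple cover formula for a general curve of any type
$k\ge2$.

For arbitrary $k$, the problem has been studied for \emph{local $\po$},
the total space of the normal bundle. The zero section is not isolated
when $k\ge0$, so the invariants are defined as residues for a torus
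action \cite{bp}. Let $N_d(k;s)$ be the genus zero residue invariant
when the torus acts on $\oo(k)$ and $\oo(-2-k)$ with weights $1$ and
$s$, and define $n_d(k;s)$ by \eqref{gv}. The value $s=-1$ preserves the
Calabi-Yau form and is the one usually considered \cite{bp,cgmps,fj}.
Choi \cite{choi} matched $n_d(k;-1)$ with Katz's sheaf count for $d\le3$,
and for $d=4$ and $k\le100$.

We show that the general curve of type $k$ is governed by the value
$s=2$ instead. Put $e_d(k)=n_d(k;2)$. We will see that
\begin{equation}\label{ed}
\sum_{d,j\ge1}e_d(k)\frac{Q^{dj}}{j^3}
=2\lim_{u\to0}u^2\log\sum_{\lambda}Q^{|\lambda|}\prod_{\square\in\lambda}
e^{(2-k)uc(\square)/2}\,
\frac{\left(2\cosh\frac{uh(\square)}2\right)^k}{\left(2\sinh\frac{uh(\square)}2\right)^2}.
\end{equation}
Here $\lambda$ runs over all partitions, $h$ and $c$ are the hook length
and the content of a box, and the limit is taken in each coefficient of
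$Q$.

From now on $k\ge0$. A curve of type $k$ has a quadratic obstruction
class $b(C)\in H^1(\po,\oo(-3k-2))$, defined up to a scalar in
Section~\ref{local}. It depends only on the second order neighborhood of
$C$.

\begin{thm}\label{main1}
Let $k\ge0$ and let $d$ be odd.
\begin{enumerate}
\item There is a nonempty Zariski open cone
$U_d\subset H^1(\po,\oo(-3k-2))$ such that every curve $C$ of type $k$
with $b(C)\in U_d$ is isolated in degree $d$ and has $n_d(C)=e_d(k)$.
\item Every curve $C$ of type $k$ which is isolated in degree $d$ has
$n_d(C)\ge e_d(k)$.
\end{enumerate}
\end{thm}

For example, a general curve with normal bundle $\oo(2)\oplus\oo(-4)$
has $n_d=8$ for each odd $d$, and a general curve with normal bundle
$\oo(3)\oplus\oo(-5)$ has $n_1=16$ and $n_3=464$.

Our second theorem covers all degrees. Let $m_d(k)$ be the minimum of
$n_d(C)$ over the curves of type $k$ which are isolated in degree $d$.

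\begin{thm}\label{main2}
For every $k\ge0$, some quasi-projective Calabi-Yau three-fold contains
a curve of type $k$ which is isolated in every degree. We have
$m_d(k)=e_d(k)$ for odd $d$, and $0\le m_d(k)\le 2e_d(k)$ for even $d$.
If $k\ge2$, then for all $d$
\begin{equation}\label{fuss}
m_d(k)\ge\frac{2k}{d\,((k-2)d+2)}\binom{(k-1)d}{d-1}.
\end{equation}
Moreover:
\begin{enumerate}
\item if $k\le1$, then $m_d(k)=0$ for $d\ge3$;
\item if $k=2$, then $2\le m_d(k)\le14$ for all $d$;
\item if $k\ge3$, there are constants $1<\rho_1<\rho_2$ such that
$\rho_1^d\le m_d(k)\le\rho_2^d$ for all $d$.
\end{enumerate}
\end{thm}

Item (1) is contained in \cite{bkl}. We do not determine $m_d(k)$ exactly
for even $d$; see Remark~\ref{evenrmk}.

The central point is that $U_d$ is nonempty. This asserts the absence of
rational curves, in infinitely many degrees, on the very general member
of a finite-dimensional family of Calabi-Yau three-folds. We prove it by
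finding a member which is fibered in holomorphic symplectic surfaces,
where the residue theorem excludes the curves.

In Section~\ref{local}, we show that $n_d(C)$ counts curves in a
deformed neighborhood of $C$. In Section~\ref{models}, we construct the
model three-folds. Section~\ref{trees} gives the bound \eqref{fuss}, and
the two theorems are proved in Section~\ref{minimal}. Finally, in
Section~\ref{residue}, we evaluate and estimate $N_d(k;s)$ for arbitrary
$s$. That section does not depend on the earlier results.

\section{Local BPS Invariants}\label{local}
We will deform $X$ without preserving the Calabi-Yau form. So let $C$ be
a curve of type $k$ in any complex three-fold $X$. A \emph{tube} is a
small compact tubular neighborhood $K$ of $C$. It carries a symplectic
form taming the complex structure, so Gromov compactness holds in $K$.
All stable maps in Sections~\ref{local}--\ref{minimal} have genus zero,
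and a map to $K$ has \emph{degree} $d$ if its class in $H_2(K,\zz)$ is
$d[C]$.

\begin{defn}
A tube $K$, with the given complex structure or a deformation of it, is
\emph{admissible in degree $d$} if no stable map to $K$ of degree $d$
meets $\partial K$. These maps then form a compact moduli space of
virtual dimension zero. We write $N_d(K)$ for the degree of its virtual
class.
\end{defn}

A tube which is admissible in degree $d$ is admissible in every degree
dividing $d$, as one sees by composing with branched covers. Thus
\eqref{gv} defines $n_d(K)$. By Gromov compactness, admissibility is
preserved by small deformations of the complex structure, and so is
$N_d(K)$. For virtual classes in the analytic category and their
deformation invariance, see \cite{pardon}. The curve $C$ is isolated in
degree $d$ if and only if there is a tube $K$ such that every stable map
to $K$ of degree $d$ has image $C$. We call such a tube
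\emph{isolating}, and then $N_d(C)=N_d(K)$.

A disc in $C$ has a Stein neighborhood \cite{siu}, and hence a
neighborhood isomorphic to one of the zero section of its normal bundle
\cite{dg}. So there are coordinates $(z,y,w)$ along $\{|z|\le2\}$ and
$(z',y',w')$ along $\{|z'|\le2\}$, in which $C$ is $\{y=w=0\}$ and the
transition map $\Phi$ is
\begin{equation}\label{transition}
\begin{aligned}
z'&\equiv z^{-1}&&\bmod(y,w),\\
y'&\equiv z^{-k}y&&\bmod(y,w)^2,\\
w'&\equiv z^{k+2}w+b(z)y^2&&\bmod(y^3,yw,w^2).
\end{aligned}
\end{equation}
We define $b(C)\in H^1(\oo(-3k-2))$ to be the class of the \v Cech
cocycle $b(z)$. Intrinsically, let $I=(y,w)$, and let $J=(y^2,w)$ be the
kernel of $I\to I/I^2\to\oo(-k)$. Up to a scalar, $b(C)$ is the class of
the extension $0\to I^2/IJ\to J/IJ\to J/I^2\to0$.

Let $\mathcal B$ be the Banach space of continuous $\cc^3$-valued
functions on $\{\frac12\le|z|\le2,\ |y|,|w|\le r\}$ which are
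holomorphic in the interior. For small $\psi\in\mathcal B$, let $X_\psi$
be obtained by cutting a neighborhood of $C$ along $\{|z|=1\}$ and
regluing it by $\Phi+\psi$. Using a cutoff function, we regard the
$X_\psi$ as complex structures on a fixed neighborhood of $C$. The use of
holomorphic regluing to achieve transversality is taken from Pardon
\cite{pardon}.

\begin{prop}\label{count}
Let $K$ be admissible in degree $d$ for $X_\psi$. For $\psi'$ in a dense
subset of a neighborhood of $\psi$, the irreducible rational curves in
the interior of $K\subset X_{\psi'}$ are smooth, pairwise disjoint and of
type $-1$, and exactly $n_d(K)$ of them have degree $d$. In particular,
$n_d(K)$ is a nonnegative integer.
\end{prop}
\begin{proof}
Let $\Sigma$ be a disjoint union of copies of $\po$, let
$f\colon\Sigma\to X_{\psi'}$ be generically injective with image in the
interior of $K$, and let $Z$ be an effective divisor on $\Sigma$. Every
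component of $f$ has positive degree. Choose a circle $|z|=\text{const}$
close to $|z|=1$, over which $z\circ f$ is unramified and which misses
$Z$, and let $\gamma\subset\Sigma$ be its preimage. A variation
$\dot\psi$ gives a \v Cech cocycle along $\gamma$. We claim that the
resulting map
\[\mathcal B\to H^1(\Sigma,f^*T(-Z))\]
is surjective. Otherwise, Serre duality gives a nonzero meromorphic
section $\theta=(\theta_1,\theta_2,\theta_3)$ of
$K_\Sigma\otimes f^*T^*$ such that
$\int_\gamma\langle\theta,\dot\psi\circ f\rangle=0$ for all $\dot\psi$.
Let $\dot\psi$ have the single nonzero component $z^ny^pw^q$, and let
$n$ run over $\zz$. We find that the trace of $y^pw^q\theta_i$ under
$z\circ f$ vanishes for all $p,q\ge0$. The sheets over a general point
have distinct coordinates $(y,w)$. Hence $\theta=0$, which proves the
claim.

It follows that the space of pairs $(\psi',f)$ is a Banach manifold, on
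which the evaluation of jets at distinct points of $\Sigma$ is a
submersion. We apply the Sard-Smale theorem. For generic $\psi'$, every
irreducible rational curve is unobstructed, with moduli space of
dimension zero. The existence of a singular point, or of a common point
of two curves, has negative expected dimension and does not occur. A
normal bundle of degree $-2$ with $H^1=0$ is $\oo(-1)^{\oplus2}$.

So each stable map covers a single curve of type $-1$. There are finitely
many such curves of each degree dividing $d$, by compactness. The
Aspinwall-Morrison formula and \eqref{gv} finish the proof.
\end{proof}

\begin{cor}\label{semicont}
Let $C\subset X$ be isolated in degree $d$. Let $\psi$ be sufficiently
small and vanish to second order along $C$, and suppose that
$C\subset X_\psi$ is isolated in degree $d$. Then
$n_d(C\subset X_\psi)\le n_d(C\subset X)$.
\end{cor}
\begin{proof}
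Choose an isolating tube $K$ for $X$ and an isolating tube $K'\subset K$
for $X_\psi$. After a further generic perturbation, the two sides count
the rational curves of degree $d$ in $K'$ and in $K$.
\end{proof}

\begin{lem}\label{constant}
If $K\subset X_\psi$ is admissible in degree $d$, the image cycle is
constant on each connected component of the space of stable maps to $K$
of degree $d$.
\end{lem}
\begin{proof}
Fix $z_0$ with $|z_0|<\frac12$. The image cycle meets $\{z=z_0\}$ in $d$
points $(y_j,w_j)$. Symmetric polynomials in these points are
holomorphic functions on the normalization of each irreducible component
of the moduli space. They are constant, because the component is
compact. The cycle is determined by its part over $|z|<\frac12$.
\end{proof}

\section{Quasi-homogeneous Models}\label{models}
Let $F_d=\overline M_{0,0}(\po,d)$, with universal curve $\pi$ and
universal map $f$. It is smooth of dimension $2d-2$, and carries the
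vector bundles
\[E=\pi_*f^*\oo(k),\qquad G=R^1\pi_*f^*\oo(-2-k)\]
of ranks $kd+1$ and $(k+2)d-1$. We give them the weights $1$ and $s$.
The residue invariant of the introduction is the integral of equivariant
Euler classes
\begin{equation}\label{resdef}
N_d(k;s)=\int_{F_d}\frac{e(G)}{e(E)}.
\end{equation}
It is a polynomial in $s$.

Now let $s\ge2$ be an integer and $b\in H^1(\oo(-(s+1)k-2))$. Let $X_b$
be the Calabi-Yau three-fold glued from two copies of $\cc^3$ by
\[(z',y',w')=\left(z^{-1},\ z^{-k}y,\ z^{k+2}w+b(z)y^s\right).\]
Three-folds of this shape appear in \cite{laufer,ferrari}. If $Y$ is the
total space of $\oo(k)$, then $X_b\to Y$ is the torsor under the pullback
of $\oo(-2-k)$ with class $by^s$. The group $\cc^*$ acts on $X_b$ with
weights $(0,1,s)$. Its fixed locus is the curve $C=\{y=w=0\}$, which has
type $k$.

\begin{defn}
Let $U_d(s)$ be the set of $b$ such that every stable map to $X_b$ of
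degree $d$ has image $C$. We put $U_d=U_d(2)$.
\end{defn}

Note that $U_d(s)\subset U_{d'}(s)$ when $d'$ divides $d$.

\begin{lem}\label{open}
$U_d(s)$ is a Zariski open cone. If $b\in U_d(s)$, the curve
$C\subset X_b$ has $N_d(C)=N_d(k;s)$.
\end{lem}
\begin{proof}
A stable map to $Y$ is a point $(f,y)$ of $E$. It lifts to $X_b$ if and
only if $f^*b\cdot y^s=0$ in the fiber of $G$. The lift is unique, since
$H^0(f^*\oo(-2-k))=0$. So the complement of $U_d(s)$ is the projection
of a closed subset of $\mathbb P(E)\times H^1(\oo(-(s+1)k-2))$, and it is
closed. For $b\in U_d(s)$, the moduli space of maps to $X_b$ is compact
with fixed locus $F_d$. Virtual localization \cite{gp} gives
\eqref{resdef}.
\end{proof}

To find points of $U_d(s)$, we use another construction. Put $m=k+2$,
choose a reduced divisor $D=p_1+\cdots+p_m$ on $\po$, and identify
$\oo(k)$ with $K_\po(D)$. Then $Y$ carries a tautological $1$-form. Near
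$p_i$ we choose the fiber coordinate so that this form is
$y\,dz/(z-p_i)$.

Let $P=(P_1,\dots,P_m)$, where $P_i(t,y)$ is a polynomial which is monic
of degree $s$ in $y$ and defines a smooth plane curve. Let $X_P$ be the
affine modification of $Y\times\mathbb A^1_t$ obtained by adjoining, near
each $p_i$, a function $w_i$ with
\begin{equation}\label{modif}
(z-p_i)\,w_i=P_i(t,y).
\end{equation}
It is smooth and quasi-projective. The form $dy\wedge dz\wedge dt/(z-p_i)$
extends to a trivialization of its canonical bundle. The fibers of $t$
are the symplectic surfaces which carry the spectral curves of Higgs
bundles with prescribed residues.

\begin{lem}\label{res}
Let $f$ be a stable map to $X_P$ of degree $d\ge1$. Then $t$ is constant
on $f$. Let $x$ run over the points above $D$ on the normalizations of
the non-contracted components, with ramification indices $\nu_x$.
\begin{enumerate}
\item If $x$ lies above $p_i$, then $P_i(t,y(x))=0$.
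\item $\sum_x\nu_x\,y(x)=0$.
\item If all $y(x)$ are zero, then $y$ vanishes identically on $f$.
\item If $t$ and the coefficients of $P$ stay bounded, the image of $f$
stays in a compact set.
\end{enumerate}
\end{lem}
\begin{proof}
Item (1) follows from \eqref{modif}. The map $X_P\to\po$ is affine, so
every non-contracted component dominates $\po$. On such a component, the
tautological form has at most simple poles, with residues $\nu_xy(x)$.
The residue theorem gives (2). If the residues vanish, the form is a
holomorphic $1$-form on $\po$ and is zero. This gives (3).

The last argument applies to any stable map to $Y$. Thus $\max_x|y(x)|$
is a continuous homogeneous function on $E$ which is positive off the
zero section. Since $F_d$ is compact, it bounds $y$ on the whole curve
up to a constant. So $y$ is bounded by (1). Finally, $w_i$ is bounded
above a circle around $p_i$ by \eqref{modif}, and inside it by the
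maximum principle.
\end{proof}

\begin{prop}\label{nonempty}
If $s$ is a prime which does not divide $d$, then $U_d(s)\ne\emptyset$.
\end{prop}
\begin{proof}
Let $\zeta$ be a primitive $s$-th root of unity. Choose
$c_1,\dots,c_m\in\cc$ linearly independent over $\qq(\zeta)$, and put
\begin{equation}\label{homog}
P_i=y^s-c_i^s\,t.
\end{equation}
By \eqref{modif}, a local section of $X_P\to Y$ is a function $t$ which
is congruent to $c_i^{-s}y^s$ modulo $z-p_i$ for each $i$. So $X_P$ is a
torsor under the pullback of $\oo(-D)$, and its class is homogeneous of
degree $s$ in $y$. That is, $X_P=X_b$ for some $b$.

Let $f$ be a stable map of degree $d$, and write $t=\tau^s$. If
$\tau=0$, then $f$ maps onto $C$ by Lemma~\ref{res}(3). Suppose
$\tau\ne0$. Let $a_{ij}$ be the sum of the $\nu_x$ over the points above
$p_i$ with $y(x)=c_i\zeta^j\tau$. Then $\sum_ja_{ij}=d$, and
Lemma~\ref{res}(2) reads
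\[\sum_{i=1}^mc_i\sum_{j=1}^sa_{ij}\zeta^j=0.\]
Each inner sum must vanish. As $s$ is prime, this forces
$a_{i1}=\cdots=a_{is}$, and so $s$ divides $d$, a contradiction.
\end{proof}

\begin{cor}
If $s$ is a prime which does not divide $d$, then $n_d(k;s)$ is the
number of rational curves of degree $d$ in a deformed neighborhood of a
curve of type $k$.
\end{cor}
\begin{proof}
Combine Proposition~\ref{nonempty}, Lemma~\ref{open} and
Proposition~\ref{count}.
\end{proof}

So the Gromov-Witten predictions tested in \cite{choi} are the values at
$s=-1$ of polynomials which count curves at almost all primes.

\section{Enumeration of Rational Trees}\label{trees}
We now bound $n_d(C)$ from below by breaking $2C$ into a nodal curve.
The universal cover of a nodal curve is used in a similar way in
\cite{bkl}.

\begin{lem}\label{nodal}
Let $C\subset X$ have type $k\ge1$. There are arbitrarily small $\psi$
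such that $X_\psi$ contains $C$ and a second smooth rational curve $C'$
of degree one, arbitrarily close to $C$, for which $C\cup C'$ has exactly
$k$ nodes and no other singularities.
\end{lem}
\begin{proof}
Write $\Phi=(\Phi_1,\Phi_2,\Phi_3)$. The map
$(z,y)\mapsto(\Phi_1,\Phi_2)(z,y,0)$ glues a surface in which $\{y=0\}$
has normal bundle $\oo(k)$. Since $H^1(\oo(k))=0$, this curve moves in
the direction of any section. Choose a section with $k$ simple zeros in
$|z|<\frac12$. We obtain a nearby curve, given by $y=\eta(z)$ in the
first chart, which meets $\{y=0\}$ transversally in $k$ points.

Let $C'$ be this curve, placed in $\{w=0\}$ and $\{w'=0\}$. Its two halves
match in $X_\psi$ for
\[\psi=\left(0,\ 0,\ -\frac{\Phi_3(z,\eta(z),0)}{\eta(z)}\,y\right).\]
By \eqref{transition}, $\Phi_3(z,y,0)$ is divisible by $y^2$. So $\psi$
tends to zero with $\eta$. It vanishes on $C$, so $C$ persists.
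\end{proof}

\begin{prop}\label{treebound}
If $C$ has type $k\ge2$ and is isolated in degree $d$, then $n_d(C)$ is
at least the right-hand side of \eqref{fuss}.
\end{prop}
\begin{proof}
Let $K$ be an isolating tube. Take $\psi$ as in Lemma~\ref{nodal}, so
small that $K$ remains admissible and contains $\Gamma=C\cup C'$ in its
interior. The universal cover $\widetilde\Gamma$ is a nodal curve whose
dual graph is the $k$-regular tree. Each connected subcurve
$T\subset\widetilde\Gamma$ with $d$ components gives a stable map
$f_T\colon T\to X_\psi$.

We claim that $f_T$ is an isolated point of the moduli space. By
Lemma~\ref{constant}, a nearby stable map has image in $\Gamma$. Its
domain is simply connected, so it lifts to a map to $\widetilde\Gamma$
with cycle $[T]$. A contracted subcurve would have to meet three
non-contracted branches, while at most two branches of $T$ pass through a
point. So the lift is an isomorphism onto $T$, as claimed.

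The virtual dimension is zero, so an isolated point survives every small
deformation. Pass to a generic $\psi'$ as in Proposition~\ref{count}. The
deformation of $f_T$ is still unramified, and its image is a smooth
rational curve. Hence it is an isomorphism onto a curve of degree $d$.
Non-isomorphic maps $f_T$ give distinct curves.

It remains to count the $T$ modulo deck transformations. The number of
subtrees of the $k$-regular tree with $d$ vertices which contain a given
vertex is the coefficient of $x^d$ in $xB^k$, where $B=1+xB^{k-1}$. By
Lagrange inversion, it is
$\frac{k}{(k-2)d+2}\binom{(k-1)d}{d-1}$. The deck group is free and acts
freely on the vertices, with two orbits. So it acts freely on finite
subtrees, and the number of orbits is $2/d$ times this coefficient.
\end{proof}

\section{The Minimal BPS Invariants}\label{minimal}

\subsection{Odd degree}
\begin{proof}[Proof of Theorem~\ref{main1}]
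By Lemma~\ref{open} and Proposition~\ref{nonempty}, $U_d$ is a nonempty
Zariski open cone. Suppose $b=b(C)\in U_d$. Replace $(y,w)$ by
$(\epsilon y,\epsilon^2w)$ in both charts. This gives a three-fold
$X^\epsilon$ which is isomorphic to a neighborhood of $C$ in $X$. By
\eqref{transition}, its transition map converges to that of $X_b$,
uniformly on compact sets, as $\epsilon\to0$.

Suppose that stable maps $f_n$ of degree $d$, with images different from
$C$, converge to a cover of $C$. Let $\epsilon_n>0$ be the maximum of
$|y|$, $|w|^{1/2}$, $|y'|$ and $|w'|^{1/2}$ on the image of $f_n$, taken
over $|z|\le\frac32$ and $|z'|\le\frac32$ respectively. Then
$\epsilon_n\to0$. Viewed in $X^{\epsilon_n}$, the map $f_n$ has maximum
$1$. A subsequence converges to a stable map to $X_b$ of degree $d$ with
maximum $1$. This contradicts $b\in U_d$, so $C$ is isolated in degree
$d$.

A fixed tube of $X_b$ is admissible, so its invariants are the same for
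$X_b$ and for $X^\epsilon$ with $\epsilon$ small. In $X^\epsilon$ it is
an isolating tube of $C$. By Lemma~\ref{open}, $N_d(C)=N_d(k;2)$. The
same holds for the divisors of $d$, which proves (1).

For (2), choose a small $\psi=(0,0,\beta(z)y^2)$ such that the class of
$b+\beta$ lies in $U_d$. Our proof of (1) did not use the Calabi-Yau
form, so $n_d(C\subset X_\psi)=e_d(k)$. Now apply
Corollary~\ref{semicont}.
\end{proof}

\subsection{Even degree}
We compare several three-folds $X_P$ by expressing their invariants
through those of the fibers of $t$. This is the method used for K3
fibrations by Maulik and Pandharipande \cite{mp}.

Let $\mathcal T\subset\cc^{ms}$ be the set of $m\times s$ matrices
$(y_{ij})$ with distinct entries in each row. Taking
$P_i=\prod_j(y-y_{ij})$ in \eqref{modif} gives a smooth family of
symplectic surfaces over $\mathcal T$. Let $A_d(s)$ be the set of
$m\times s$ matrices $a$ of nonnegative integers with all row sums equal
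to $d$. For $a\in A_d(s)$, let $M_a$ be the space of stable maps to the
fibers which have intersection number $a_{ij}$ with the line
$\{z=p_i,\ y=y_{ij}\}$. It has virtual dimension $ms-1$. By
Lemma~\ref{res}, it is proper over $\mathcal T$, and its image lies in the
hyperplane
\[H_a=\{\ell_a=0\},\qquad\ell_a=\sum_{i,j}a_{ij}y_{ij}.\]
So the virtual class of $M_a$ pushes forward to $R_a[H_a]$ for some
$R_a\in\qq$.

\begin{lem}\label{nl}
Suppose that the roots $y_{ij}(\tau)$ of $P_i(\tau^s,y)$ are holomorphic
near the disc $|\tau|\le r$ and lie in $\mathcal T$ for $\tau\ne0$.
Suppose that no $\ell_a(\tau)$ with $a\in A_d(s)$ vanishes at $\tau=0$ or
on $|\tau|=r$, and let $z_a$ be its number of zeros in the disc. Then the
virtual number of stable maps to $X_P$ of degree $d$ with $|t|\le r^s$ is
\[\frac1s\sum_{a\in A_d(s)}z_aR_a.\]
\end{lem}
\begin{proof}
By Lemma~\ref{res}, these maps form a compact space and none has $t=0$.
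Near $\tau\ne0$, the three-fold is the pullback of the family over
$\mathcal T$ along the arc $\tau\mapsto(y_{ij}(\tau))$. In genus zero, its
obstruction theory agrees with the relative one. So a zero of $\ell_a$
contributes its multiplicity times $R_a$. Each value of $t$ arises from
$s$ values of $\tau$.
\end{proof}

Let $P^\delta$ be obtained from $P$ by replacing $P_1(t,y)$ with
$P_1(t,y-\delta)$. This adds the constant $d\delta$ to every $\ell_a$.

\begin{lem}\label{sum}
For all $d\ge1$ and all integers $s\ge2$, we have
$s\,N_d(k;s)=\sum_{a\in A_d(s)}R_a$.
\end{lem}
\begin{proof}
First let $s$ be a prime which does not divide $d$, and let $P$ be as in
\eqref{homog}. We saw that every $\ell_a$ is a nonzero multiple of
$\tau$. So for $P^\delta$ with $\delta\ne0$ small, all $z_a$ are equal to
$1$. By Lemma~\ref{res}(4), the virtual number does not change as
$\delta\to0$. The formula now follows from Lemmas~\ref{nl} and
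\ref{open}.

If $a_{ij}=0$, the curves of $M_a$ avoid the corresponding line, and
removing that line has the same effect as omitting the root $y_{ij}$.
Thus $R_a$ depends only on the sequences of nonzero entries in the rows of
$a$. Given such sequences, of lengths $l_1,\dots,l_m$, there are
$\prod_i\binom{s}{l_i}$ matrices $a$. So both sides are polynomials in
$s$. They agree at infinitely many values, hence at all of them.
\end{proof}

\begin{prop}\label{example}
Let $c_1,\dots,c_m$ be linearly independent over $\qq$, and put
\[P_1=y^2-ty-c_1^2t,\qquad P_i=y^2-c_i^2t\quad(i\ge2).\]
Then the curve $C=\{y=t=w_i=0\}$ in $X_P$ has type $k$, is isolated in
every degree, and satisfies $n_d(C)\le2e_d(k)$ for all $d$.
\end{prop}
\begin{proof}
By \eqref{modif}, $w_i$ is a nonzero multiple of $t/(z-p_i)$ to first
order along $C$. So the normal bundle is $K_\po(D)\oplus\oo(-D)$, and $C$
has type $k$.

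Put $t=\tau^2$. The roots of $P_i$ are $\pm c_i\tau+O(\tau^2)$, so
\[\ell_a=\sum_i(a_{i1}-a_{i2})c_i\,\tau+O(\tau^2).\]
This vanishes to order one, unless $d$ is even and $a$ is the matrix
$a_0$ whose entries are all $d/2$. In that case $\ell_{a_0}=d\tau^2/2$.
By Lemma~\ref{res}, a stable map of degree $d$ with $t$ small has $t=0$
and image $C$. So $C$ is isolated.

Let $N^0_d$ be $R_{a_0}$ for even $d$ and $0$ for odd $d$, and define
$n_d^0$ by \eqref{gv}. Apply Lemma~\ref{nl} to $P^\delta$ with
$\delta\ne0$ small. Then $z_{a_0}=2$, and all other $z_a$ are $1$. By
Lemma~\ref{sum}, $N_d(C)=N_d(k;2)+\frac12N_d^0$. Therefore
\begin{equation}\label{plus}
n_d(C)=e_d(k)+\tfrac12n^0_d.
\end{equation}

Next, apply Lemma~\ref{nl} to $P^\delta$, where $P$ is now given by
\eqref{homog} with $s=2$. This time $\ell_{a_0}=d\delta$, so $z_{a_0}=0$,
and all other $z_a$ are $1$. The three-fold $X_{P^\delta}$ is a small
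regluing of $X_b$. Its curves of degree $d$ have $t=O(\delta^2)$ and
$y=O(\delta)$, and they shrink to $C$ as $\delta\to0$. So a fixed tube $K$
is admissible for small $\delta\ne0$, and Proposition~\ref{count} gives
\begin{equation}\label{minus}
0\le n_d(K)=e_d(k)-\tfrac12n^0_d.
\end{equation}
Adding \eqref{plus} and \eqref{minus} proves the inequality.
\end{proof}

\subsection{Growth}
\begin{proof}[Proof of Theorem~\ref{main2}]
The existence statement and the bound $m_d(k)\le2e_d(k)$ are
Proposition~\ref{example}. Nonnegativity is Proposition~\ref{count}. For
odd $d$, the equality $m_d(k)=e_d(k)$ is Theorem~\ref{main1}, and the
minimum is attained on $X_b$. The bound \eqref{fuss} is
Proposition~\ref{treebound}.

For $k=0$ and $k=1$, there are contractible curves of length $1$ and $2$
respectively \cite{laufer}. Their invariants vanish in degrees greater
than the length \cite{bkl}, which gives (1). For $k=2$, the right-hand
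side of \eqref{fuss} is $2$, and $e_d(2)$ is $8$ or $7$ according as $d$ is
odd or even, by Example~\ref{ktwo} below. This gives (2). For $k\ge3$, the
right-hand side of \eqref{fuss} is at least $2$ and grows exponentially.
The upper bound in (3) follows from Proposition~\ref{upper} below.
\end{proof}

\begin{rmk}\label{evenrmk}
Theorem~\ref{main1}(1) cannot hold for even $d$, since $e_2(1)=\frac12$ is
not an integer. The three-fold $X_b$ has the involution $y\mapsto-y$, and
it can contain moving families of invariant rational curves, of even
degree. Their contribution depends on higher order terms of
\eqref{transition}. For $k=1$, a curve of length $2$ has $n_2\ge1$
\cite{bkl}, while $2e_2(1)=1$.
\end{rmk}

\section{Evaluation of the Residue}\label{residue}
We write $[x]=2\sinh(x/2)$. Formula \eqref{ed} is the case $s=2$ of the
next theorem. The case $s=-1$ is the genus zero part of
\cite[Corollary 7.2]{bp}.

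\begin{thm}\label{hook}
For $s\ne0$,
\[\sum_{d\ge1}N_d(k;s)Q^d=s\lim_{u\to0}u^2\log\sum_\lambda Q^{|\lambda|}
\prod_{\square\in\lambda}e^{(k+2-ks)uc(\square)/2}\,
\frac{[suh(\square)]^k}{[uh(\square)]^{k+2}}.\]
\end{thm}
\begin{proof}
The theory of \cite{bp} is diagonalized by the characters of $S_d$ when
the two weights are opposite. We reach that situation by pairing each
summand with a trivial line bundle of opposite weight. In genus zero,
this changes the invariants only by a constant.

Let $V=\oo(a)\oplus\oo\oplus\oo(a')\oplus\oo$, with weights
$t_1,-t_1,t_2,-t_2$, and put
\[Z_d(a,a')=\sum_gu^{2g-2}\int_{[\overline M^\bullet_g(\po,d)]^{\rm vir}}
e(-R\pi_*f^*V).\]
The domains may be disconnected, but no connected component is
contracted. Relative series are defined in the same way. Put
$\hbar=t_1t_2u$, and let $z_\mu$ be the order of the centralizer of a
permutation of cycle type $\mu$. The degeneration formula \cite{li} glues
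the relative series along a partition $\mu$ with the factor
$z_\mu\hbar^{2\ell(\mu)}$, and the degrees of the line bundles add. This
is \cite[Theorem 3.2]{bp}, whose proof does not depend on the rank of $V$.

By Mumford's relation, two trivial summands of weights $t$ and $-t$
contribute the scalar $(-t^2)^{g-1}$. So when $a=a'=0$, the relative
series are Hurwitz numbers weighted by $\hbar^{2g-2}$. By Burnside's
formula, the series of $\po$ relative to $\mu^1,\dots,\mu^r$ is
\begin{equation}\label{burnside}
\sum_{|\lambda|=d}\left(\frac{\dim\lambda}{d!\,\hbar^d}\right)^2\prod_{i=1}^r
\hbar^{d-\ell(\mu^i)}\frac{d!\,\chi^\lambda(\mu^i)}{z_{\mu^i}\dim\lambda}.
\end{equation}

For the bundle $\oo(-1)\oplus\oo$, with weight $t$ on the trivial summand,
the series of $\po$ relative to one point is the Calabi-Yau cap of
\cite[Section 6]{bp}. In our normalization it is
\[\frac1{z_\mu}\prod_j\frac{(-1)^{\mu_j-1}}{t\,u\cdot2\sin(\mu_ju/2)}.\]
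Take $t=-t_1$. The two remaining summands replace $u$ by
$\sqrt{-1}\,t_2u$. So the cap with $(a,a')=(-1,0)$ is
\[\frac1{z_\mu}\prod_j\frac{(-1)^{\mu_j-1}}{\hbar\,[\mu_j\hbar/t_1]}.\]
Gluing it to \eqref{burnside} multiplies the term of $\lambda$ by
\[\eta_\lambda(t_1)=\frac{d!\,\hbar^d}{\dim\lambda}\sum_\mu
\frac{\chi^\lambda(\mu)}{z_\mu}\prod_j\frac{(-1)^{\mu_j-1}}{[\mu_j\hbar/t_1]}
=\prod_{\square\in\lambda}
\frac{\hbar\,h(\square)\,e^{-c(\square)\hbar/2t_1}}{[h(\square)\hbar/t_1]}.\]
The second equality is the hook length formula together with the
principal specialization of the Schur function of the transpose of
$\lambda$ \cite[I.3, Example 2]{macdonald}. By symmetry, the cap $(0,-1)$
gives $\eta_\lambda(t_2)$. The cap $(1,0)$ gives $\eta_\lambda(t_1)^{-1}$,
since inserting it together with the cap $(-1,0)$ leaves every relative
series unchanged. Hence
\[Z_d(k,-2-k)=\sum_{|\lambda|=d}\eta_\lambda(t_1)^{-k}\,\eta_\lambda(t_2)^{k+2}
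\prod_{\square\in\lambda}\left(\hbar\,h(\square)\right)^{-2}.\]

Now put $t_1=1$ and $t_2=s$, and replace $\lambda$ by its transpose. Then
$1+\sum_dZ_d(k,-2-k)Q^d$ is the sum over $\lambda$ in the theorem. Its
logarithm is the connected series. In genus zero, the two trivial
summands contribute $1/(t_1t_2)$. So the coefficient of $u^{-2}Q^d$ in the
logarithm is $N_d(k;s)/s$.
\end{proof}

\begin{ex}
Put $\nu=k+2-ks$, $\alpha=(ks^2-k-2)/6$ and $\gamma=(k+2-ks^4)/180$.
Expanding Theorem~\ref{hook} gives
\begin{align*}
N_1(k;s)&=s^{k+1},\\
N_2(k;s)&=\frac{s^{2k+1}}{16}\left(\nu^2+6\alpha\right),\\
N_3(k;s)&=\frac{s^{3k+1}}{96}\left(\nu^4+12\nu^2\alpha+28\alpha^2+40\gamma\right).
\end{align*}
At $s=-1$, we recover the formulas of \cite{choi} in these degrees. At
$s=2$, we obtain the following values.
\[\begin{array}{c|ccccc}
k&0&1&2&3&4\\\hline
e_1(k)&2&4&8&16&32\\
e_2(k)&0&\frac12&7&62&444\\
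e_3(k)&0&0&8&464&13728
\end{array}\]
\end{ex}

\begin{ex}\label{ktwo}
Let $k=s=2$ and $q=e^{-u}$. The $q$-analogue of the Nekrasov-Okounkov
formula (see \cite{rw}) states that
\[\log\sum_\lambda Q^{|\lambda|}\prod_{\square\in\lambda}
\frac{(1-vq^{h(\square)})(1-v^{-1}q^{h(\square)})}{(1-q^{h(\square)})^2}
=\sum_{d,j\ge1}\frac{Q^{dj}}j\,\frac{(1-v^jq^j)(1-v^{-j}q^j)}{(1-q^j)^2}.\]
For $v=-1$, the left-hand side is the logarithm in \eqref{ed}. The last
fraction on the right is $1$ for even $j$ and $\coth^2(ju/2)$ for odd $j$.
So \eqref{ed} is equal to
\[8\sum_{d\ge1}\sum_{j\text{ odd}}\frac{Q^{dj}}{j^3}
=\sum_{d,j\ge1}\frac{8Q^{dj}-Q^{2dj}}{j^3}.\]
Thus $e_d(2)=8$ for odd $d$, and $e_d(2)=7$ for even $d$.
\end{ex}

It remains to bound $e_d(k)$. We estimate the localization graph sum, as
is done for compact targets in \cite{zinger,iritani}.

\begin{prop}\label{upper}
For each $k\ge0$, there is a constant $\rho$ such that $|e_d(k)|\le\rho^d$
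for all $d$.
\end{prop}
\begin{proof}
By M\"obius inversion, it is enough to bound $N_d(k;2)$. Let a second
torus act on $\po$ with tangent weights $\pm\sigma$, and linearize the two
line bundles symmetrically. Then \eqref{resdef} becomes a rational
function $I(\sigma)$, which is regular at $0$ with $I(0)=N_d(k;2)$. On each
fixed component of $F_d$, the classes $e(E)$ and $e(G)$ are products of
weights $1+\theta\sigma$ and $2+\theta\sigma$ respectively, where
$|\theta|\le(k+2)/2$. So $I$ is holomorphic on $|\sigma|\le1/(k+2)$, and we
only need to bound it on the boundary circle. There all these weights
have absolute value between $\frac12$ and $\frac52$.

The fixed components are indexed by bipartite trees $T$ whose edges have
degrees $d_e$ with sum $d$. Let $n_v$ be the valence of a vertex $v$, and
let $d_v$ be the sum of the degrees of the edges at $v$. By Kontsevich's
formula \cite{kontsevich}, the contribution of $T$ is bounded by
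\[\frac{\rho_0^d}{|{\rm Aut}\,T|}\prod_e\frac{d_e^{2d_e+1}}{(d_e!)^2}\prod_vd_v^{\,n_v-3},\]
where $\rho_0$ depends only on $k$. The product over the edges is at most
$e^{3d}$. Also $d_v^{\,n_v-3}\le(n_v-1)!\,e^{d_v}$ and $\sum_vd_v=2d$.
Finally, $\sum_T\prod_v(n_v-1)!/|{\rm Aut}\,T|$ is at most the number of
plane bipartite trees with edge degrees of sum $d$. That number grows
exponentially in $d$.
\end{proof}

\end{document}
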